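\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\B}{\mathbf B}
\newcommand{\dg}{^\circ}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Illumination by four directions]{Four directions illuminate every fat
spindle convex body in $\Re^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\Re^3$ be a set of diameter at most one. We show that the
intersection of the unit balls centered at the points of $X$ is illuminated by
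four directions. This number is best possible, and the result solves a problem
of Bezdek, L\'angi, Nasz\'odi and Papez. It also proves the conjecture that
every three-dimensional body of constant width has illumination number four.
The best previous upper bound in both cases was six.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to determine the illumination number of the
three-dimensional intersections of unit balls that contain the centers of their
generating balls. For a non-empty set $X\subset\Re^3$, let $\B[X]$ be the
intersection of the closed unit balls centered at the points of $X$. If
$\diam X\le1$, then $\B[X]$ is called a \emph{fat spindle convex body}
\cite{Be}. The bodies of constant width one are exactly the sets with
$\B[X]=X$; see \cite{Egg}.

A unit vector $u$ \emph{illuminates} a boundary point $x$ of a convex body $K$
if the ray from $x$ in the direction $u$ enters the interior of $K$. The
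\emph{illumination number} $I(K)$ is the least number of directions that
illuminate all of $\bd K$. It equals the least number of smaller positive
homothets of $K$ that cover $K$, and it is at least four for every convex body
in $\Re^3$; see the survey \cite{BK}. The general bound $I(K)\le 8$ in $\Re^3$
was obtained in a recent preprint of Aiger, Har-Peled and \v Zu\v zi\'c
\cite{AHZ}.

Lassak \cite{Las} and Weissbach \cite{Wei} proved that $I(K)\le6$ for bodies of
constant width in $\Re^3$. The conjectured value is four; see
\cite[Section~2.1]{BK} and \cite{ABP}. Bezdek, L\'angi, Nasz\'odi and Papez
\cite[Theorem~11.3]{BLNP} extended the bound six to all fat spindle convex
bodies, and asked whether four directions suffice for this larger class
\cite[Problem~11.7]{BLNP}. Later, Bezdek \cite{Be} showed that $I(\B[X])=4$ if
$\diam X\le0.577$, and that $I(\B[X])\le5$ if $\diam X\le0.774$. We answer the
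question in the affirmative. Up to a rotation, the same four directions work
for all the bodies.

\begin{thm}\label{thm:main}
Let $b=\arcsin 0.52$ and
\begin{align*}
u_1&=(0.6,\,0,\,-0.8), & u_3&=(0,\,\cos b,\,\sin b),\\
u_2&=(-0.6,\,0,\,-0.8), & u_4&=(0,\,-\cos b,\,\sin b).
\end{align*}
If $X\subset\Re^3$ is a non-empty set of diameter at most one, then $\B[X]$ is
illuminated by a rotated copy of $U=\{u_1,u_2,u_3,u_4\}$. In particular,
$I(\B[X])=4$.
\end{thm}

\begin{cor}\label{cor:width}
Every body of constant width in $\Re^3$ has illumination number four.
\end{cor}

The analogous statement with $n+1$ directions in $\Re^n$ is false for large
$n$. In fact, Arman, Bondarenko and Prymak \cite{ABP} constructed bodies of
constant width with exponentially large illumination number.

In the proof we rotate $U$ about an axis determined by two points at which $X$
touches its circumsphere. Section~\ref{sec:basic} contains the facts about
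normal vectors that we need. In Section~\ref{sec:locate}, we show that during a
rotation through $44\dg$ there are only two ways in which $U$ can fail to
illuminate the body. In Section~\ref{sec:exclude}, we show that the same kind
of failure cannot occur at two positions $22\dg$ apart.
Section~\ref{sec:proof} combines these two statements by a connectedness
argument. All numerical bounds below come from evaluating explicit expressions
at finitely many stated points, and they are rounded in the safe direction.

\section{Notation and Basic Facts}\label{sec:basic}

We write $o$ for the origin, $e_1,e_2,e_3$ for the standard basis, $\Sp$ for
the unit sphere, and $\B^3[a,r]$ for the closed ball with center $a$ and radius
$r$. The ray spanned by a vector $a$ is $\Re_+a$.

If $X$ is a single point, then $\B[X]$ is a ball, and it is illuminated by $U$
because $U$ positively spans $\Re^3$. Taking the closure of $X$ does not change
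$\B[X]$. So, from now on, $X$ is compact, $0<\diam X\le1$, and $K=\B[X]$. We
place the origin so that the smallest ball containing $X$ is $\B^3[o,R]$. The
points $y\in X$ with $|y|=R$ are the \emph{contact points}. It is well known
that their convex hull contains $o$. Contact points are a standard tool in the
related problem of Borsuk; for recent applications see \cite{ABPR} and
\cite{Tol}. The next lemma is the usual argument for Jung's theorem.

\begin{lem}\label{lem:pair}
In a suitable orthonormal coordinate system, there are two contact points of
the form $(\pm\xi,0,\zeta)$ with $0<\xi\le\frac12$ and
$0\le\zeta\le\xi/\sqrt2$. In particular, $R\le\sqrt{3/2}\,\xi\le\sqrt{3/8}$.
\end{lem}

\begin{proof}
Write $o$ as a convex combination $\sum\lambda_iy_i$ of at most four contact
points, with $\lambda_1\ge\frac14$. Taking the inner product with $y_1$, we
find an index $j$ with $y_1\cdot y_j\le-R^2/3$. The vectors $(y_1-y_j)/2$ and
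$(y_1+y_j)/2$ are orthogonal. Their lengths $\xi$ and $\zeta$ satisfy
$\xi\le\frac12$ and $\zeta^2-\xi^2\le-(\xi^2+\zeta^2)/3$.
\end{proof}

For $x\in\bd K$, let $G(x)$ be the set of inward unit normal vectors of $K$ at
$x$. This set is spherically convex, and $u$ illuminates $x$ if, and only if,
$n\cdot u>0$ for all $n\in G(x)$; see \cite[Section~11]{BLNP}. The following
facts go back to Schramm \cite{Sch} for bodies of constant width; for the
general case compare \cite[Lemma~11.5]{BLNP} and \cite{Be}.

\begin{lem}\label{lem:basic}
Let $x,x'\in\bd K$, $n\in G(x)$, $n'\in G(x')$ and $D=x-x'$. Then
\begin{enumerate}
\item[(i)] $|x+n|\le R$, and $|x+n-y|\le1$ for every $y\in X$;
\item[(ii)] $D\cdot n\le-\frac12|D|^2$ and $D\cdot n'\ge\frac12|D|^2$;
\item[(iii)] $|n'-n-D|\le1$. In particular, the angle between any two vectors
of $G(x)$ is at most $60\dg$.
\end{enumerate}
\end{lem}

\begin{proof}
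If a plane supports an intersection of unit balls at a point, then the unit
ball tangent to the plane at that point from the same side contains the
intersection \cite[Lemma~3.1]{BLNP}. Thus $|x+n-z|\le1$ for all $z\in K$. Since
$K$ contains $\B^3[o,1-R]$ and $X$, we get (i). In particular, $x+n\in K$, and
likewise $x'+n'\in K$. The choices $z=x'$ and $z=x'+n'$ give the first
inequality in (ii), and (iii). The second inequality in (ii) is symmetric to
the first.
\end{proof}

The next lemma says that $G(x)$ is small if it is close to the direction of a
contact point.

\begin{lem}\label{lem:cap}
Let $x\in\bd K$ and $c=-x/|x|$. There is an angle $r\in[0\dg,90\dg)$ such that
$n\cdot c\ge\cos r$ for all $n\in G(x)$, and such that the following hold for
every contact point $y$.
\begin{enumerate}
\item[(i)] $\sin r\le\dist(y,\Re_+c)\le R$.
\item[(ii)] If $z\cdot y\ge0$ and $|z|^2-(z\cdot y)^2<1-R^2$, then
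$z\cdot c<\cos r$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s=|x|>0$ and $h=(1-R^2-s^2)/(2s)$. The inequality $|x-y|\le1$ reads
$c\cdot y\le h$. As $o$ lies in the convex hull of the contact points, we have
$h\ge0$. The inequality $|x+n|\le R$ reads
$n\cdot c\ge h+s=\sqrt{1-R^2+h^2}$. Let $\cos r$ be this last number. Then
$\sin^2r=R^2-h^2$, and (i) follows.

For (ii), let $\nu=z\cdot y$. The assumption gives
$|z-\nu y|^2<(1-\nu^2)(1-R^2)$. Hence, by the Cauchy--Schwarz inequality,
\[
z\cdot c\le|z-\nu y|+\nu h<\sqrt{1-\nu^2}\sqrt{1-R^2}+\nu h\le\cos r.
\qedhere
\]
\end{proof}

We use spherical coordinates with poles $\pm e_1$. The point of
\emph{latitude} $\psi$ and \emph{longitude} $\varphi$ is
\[
P(\psi,\varphi)=(\sin\psi,\ \cos\psi\sin\varphi,\ -\cos\psi\cos\varphi).
\]
We also use this formula for $\psi>90\dg$. Let $\Phi_\theta$ be the rotation
about the first coordinate axis that adds $\theta$ to the longitude. The two
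arcs
\[
\Gamma_\pm=\{P(\psi,\pm b):|\psi|\le23.6\dg\}
\]
lie in the planes $u_3^\perp$ and $u_4^\perp$, respectively.

\begin{defn}
The body $K$ is \emph{blocked at} $\Gamma_+$ (resp., $\Gamma_-$) if there is a
point $x\in\bd K$ such that $G(x)$ meets each of $u_1^\perp$, $u_2^\perp$ and
$\Gamma_+$ (resp., $\Gamma_-$).
\end{defn}

\section{The Normals at a Point That Is Not Illuminated}\label{sec:locate}

In this section we prove the following statement.

\begin{prop}\label{prop:locate}
Assume that $X$ has contact points $y^\pm=(\pm\xi,\eta,\zeta)$ that are
obtained from a pair as in Lemma~\ref{lem:pair} by a rotation $\Phi_\theta$
with $|\theta|\le22\dg$. If $U$ does not illuminate $K$, then $K$ is blocked at
$\Gamma_+$ or at $\Gamma_-$.
\end{prop}

We begin with some numerical data. Write $y=y^+$. The point $y/(2\xi)$ lies in
a circular sector with apex $(\frac12,0,0)$, radius $1/\sqrt8$ and half-angle
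$22\dg$. This sector is contained in the quadrilateral with vertices
\begin{align*}
a_0&=(0.5,\,0,\,0), & a_1&=(0.5,\,-0.133,\,0.328),\\
a_2&=(0.5,\,0,\,0.382), & a_3&=(0.5,\,0.133,\,0.328).
\end{align*}
Indeed, $0.133/0.328>\tan22\dg$, and the lines $a_1a_2$ and $a_2a_3$ are at
distance more than $0.3539>1/\sqrt8$ from $a_0$. Thus
\begin{equation}\label{eq:hull}
y\in2\xi\conv\{a_0,a_1,a_2,a_3\},\qquad 2\xi\le1.
\end{equation}

Since $u_1\cdot u_3=-0.416$, there is an orthonormal basis $v,m,k$ with
\[
u_1=\kappa m+\gamma k,\qquad u_3=\kappa m-\gamma k,
\]
where $\kappa=\sqrt{0.292}=0.54037\ldots$ and
$\gamma=\sqrt{0.708}=0.84142\ldots$. To five decimals,
\begin{align*}
v&=(0.75144,\,-0.34310,\,0.56358),\\
m&=(0.55517,\,0.79035,\,-0.25908),\\
k&=(0.35654,\,-0.50757,\,-0.78438).
\end{align*}
Here $v=P(\psi_0,b)$ with $\psi_0=131.28\ldots\dg$. We denote the coordinates
of a vector $a$ in this basis by $a_v,a_m,a_k$. For $S\ge0$, put
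\[
z_S=Sv+\gamma m,\qquad N_S(a)=\sqrt{(1+S^2)|a|^2-(z_S\cdot a)^2}.
\]
Then $N_S$ is a norm on $\Re^3$, and $N_S(a)^2$ is a convex function of $S$.
Finally, let $d_1=e_3$, $d_2=(11,0,5)/\sqrt{146}$ and
$d_3=(\gamma v+m)/\sqrt{1.708}$. In the next table, the first three rows are
rounded to five decimals, and the other entries are upper bounds.
\begin{equation}\label{eq:table}
\begin{array}{l|rrrr}
 & a=a_0 & a=a_1 & a=a_2 & a=a_3\\ \hline
a_v & 0.37572 & 0.60621 & 0.59101 & 0.51494\\
a_m & 0.27759 & 0.08749 & 0.17862 & 0.29773\\
a_k & 0.17827 & -0.01150 & -0.12137 & -0.14652\\ \hline
\dist(a,\Re_+d_1) & 0.500 & 0.518 & 0.500 & 0.518\\
\dist(a,\Re_+d_2) & 0.207 & 0.162 & 0.141 & 0.162\\
\dist(a,\Re_+d_3) & 0.209 & 0.408 & 0.359 & 0.250\\ \hline
N_{0.4}(a) & 0.378 & 0.580 & 0.557 & 0.477\\
N_{0.63}(a) & 0.358 & 0.563 & 0.530 & 0.441\\
N_{1}(a) & 0.359 & 0.538 & 0.493 & 0.406
\end{array}
\end{equation}

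\begin{proof}[Proof of Proposition~\ref{prop:locate}]
Let $x\in\bd K$ be a point not illuminated by $U$, and let $c$ and $r$ be as in
Lemma~\ref{lem:cap}. The set $G=G(x)$ meets each of the closed hemispheres
$H_i=\{n\in\Sp:n\cdot u_i\le0\}$. Therefore
\begin{equation}\label{eq:bad}
c\cdot u_i\le\sin r\le\dist(y,\Re_+c)\le R<0.613\qquad(i=1,2,3,4).
\end{equation}
The set $U$, the hypothesis and the conclusion are invariant under the
reflections in $e_1^\perp$ and $e_2^\perp$. So, we may assume that
$c\cdot e_1\ge0$ and $c\cdot e_2\ge0$.

\smallskip
\emph{Step 1. We have $c_v<\gamma c_m$ and $c_m>0$.}

Consider the cone $\{a:a\cdot e_1\ge0,\ a\cdot e_2\ge0,\ a_v\ge\gamma a_m\}$.
It is spanned by $d_1$ and the unit vectors $d_4\approx(0,0.6127,0.7903)$ and
$d_5\approx(0.9398,0,-0.3418)$. The vector $d_2$ lies between $d_1$ and $d_5$,
and $d_3$ lies between $d_4$ and $d_5$. Hence this cone is the union of the
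cone $C_3$ spanned by $d_1,d_2,d_3,d_4$ and the cone $C_1$ spanned by
$d_2,d_3,d_5$. We have
\begin{gather*}
d_1\cdot u_3=0.52,\qquad d_2\cdot u_1=d_2\cdot u_3>0.215,\qquad
d_3\cdot u_1=d_3\cdot u_3>0.413,\\
d_4\cdot u_3>0.93,\qquad d_5\cdot u_1>0.83.
\end{gather*}
For $i\in\{1,3\}$, the function $a\mapsto a\cdot u_i-R\dist(a,\Re_+y)$ is
concave and positively homogeneous. For unit vectors $a$, it equals
$a\cdot u_i-\dist(y,\Re_+a)$. The distance from a ray is a convex function, so
\eqref{eq:hull} and \eqref{eq:table} show that our function is positive at the
generators of $C_i$. Thus it is positive on $C_i\setminus\{o\}$. By
\eqref{eq:bad}, $c\notin C_1\cup C_3$; that is, $c_v<\gamma c_m$.

For a suitable $\lambda\approx0.46$, the vector $\lambda v+m$ is a positive
combination of $e_1$ and $e_2$. Hence
$0\le\lambda c_v+c_m<(1+\lambda\gamma)c_m$.

\smallskip
\emph{Step 2. The set $G$ does not meet $H_1\cap H_3$.}

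Step 1 gives $c_v<\gamma/\sqrt{1+\gamma^2}<0.66$, and $c\cdot e_1\ge0$ gives
$c_v\ge-\sqrt{1-(v\cdot e_1)^2}>-0.66$. By \eqref{eq:bad},
$\kappa c_m+\gamma|c_k|<0.613$, so $|c_k|<0.73$. If $n\in H_1\cap H_3$, then
$\kappa n_m+\gamma|n_k|\le0$, whence $n_m\le0$ and
$|n_k|\le\kappa\sqrt{1-n_v^2}$. It follows that
\[
n\cdot c\le0.66|n_v|+0.4\sqrt{1-n_v^2}<0.78<\sqrt{5/8}\le\cos r,
\]
and so $n\notin G$.

\smallskip
\emph{Step 3. Two alternatives.}

Join a point of $G\cap H_1$ to a point of $G\cap H_3$ by an arc in $G$. By
Step~2, this arc contains points $p$ and $t$ with
$p\cdot u_1=0<p\cdot u_3$ and $t\cdot u_3=0<t\cdot u_1$. We write
\[
p=\cos\ell_1\,v+\sin\ell_1\,(\gamma m-\kappa k),\qquad
t=\cos\ell_2\,v+\sin\ell_2\,(\gamma m+\kappa k),
\]
where $\ell_1,\ell_2\in(0\dg,180\dg)$. Then $t=P(\psi,b)$ with
$\psi=\psi_0-\ell_2$. By Lemma~\ref{lem:basic}~(iii),
\begin{equation}\label{eq:pt}
\begin{split}
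\tfrac12\le p\cdot t&=\cos\ell_1\cos\ell_2+0.416\sin\ell_1\sin\ell_2\\
&=\gamma^2\cos(\ell_1-\ell_2)+\kappa^2\cos(\ell_1+\ell_2).
\end{split}
\end{equation}
So, $\ell_1$ and $\ell_2$ are both acute or both obtuse. Every $n\in G$ is
within $60\dg$ of each $H_i$, and thus $n\cdot u_i\le\sin60\dg$. Applying this
to $p\cdot u_3=2\kappa\gamma\sin\ell_1$ and
$t\cdot u_1=2\kappa\gamma\sin\ell_2$, we get
\begin{equation}\label{eq:ell}
\sin\ell_i<\sin72.25\dg,\qquad|\cot\ell_i|>0.32\qquad(i=1,2).
\end{equation}

Suppose that the two angles are obtuse. Then $-48.8\dg<\psi<23.6\dg$. The
number $t\cdot u_2=2\kappa\gamma\sin(\psi_0+\psi)$ is positive and at most
$\sin60\dg$, which gives $\psi>-23.6\dg$. Thus $t\in\Gamma_+$. Since
$t\cdot u_2>0$ and $G$ meets $H_2$, the set $G$ also meets $u_2^\perp$. Hence
$K$ is blocked at $\Gamma_+$.

In the rest of the proof we assume that the two angles are acute, and derive a
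contradiction.

\smallskip
\emph{Step 4. Bounds for $\psi$, $\xi$ and $\zeta$.}

Let $T=(\cot\ell_1+\cot\ell_2)/2$ and $\ell=(\ell_1+\ell_2)/2$. By
\eqref{eq:pt}, $\kappa\sin\ell\le\frac12$. The convexity of the cotangent gives
$T\ge\cot\ell\ge\sqrt{4\kappa^2-1}>0.4$. Since
$2z_T=p/\sin\ell_1+t/\sin\ell_2$, the convexity of $\sqrt{1+S^2}$ gives
\begin{equation}\label{eq:zT}
z_T\cdot c\ge\frac12\Bigl(\frac1{\sin\ell_1}+\frac1{\sin\ell_2}\Bigr)\cos r
\ge\sqrt{1+T^2}\,\cos r.
\end{equation}
On the other hand, $z_S\cdot y\ge0$ for $S\ge0$. So,
Lemma~\ref{lem:cap}~(ii), applied to $z_S/\sqrt{1+S^2}$, says that
\begin{equation}\label{eq:imp}
N_S(y)<\kappa\quad\Longrightarrow\quad z_S\cdot c<\sqrt{1+S^2}\,\cos r.
\end{equation}
By \eqref{eq:hull} and \eqref{eq:table}, $N_1(y)<\kappa$. By Step~1,
$z_S\cdot c/\sqrt{1+S^2}$ is decreasing for $S\ge1$. Therefore \eqref{eq:zT}
and \eqref{eq:imp} yield
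\[
T<1\qquad\text{and}\qquad N_T(y)\ge\kappa.
\]
From $T<1$ and \eqref{eq:ell} we obtain $0.32<\cot\ell_2<1.68$, and hence
$59\dg<\psi<101\dg$.

As $T\in[0.4,1]$, we have $N_T\le\max\{N_{0.4},N_1\}$. By \eqref{eq:table},
$N_T(a_j)$ is at most $0.58$ and at most $0.378+0.62\,a_j\cdot e_3$, for each
$j$. By \eqref{eq:hull}, $\kappa\le1.16\,\xi$ and
$\kappa\le0.378+0.62\,\zeta$. Thus
\begin{equation}\label{eq:low1}
\xi\ge0.465,\qquad\zeta\ge0.26.
\end{equation}
If $\psi\ge85\dg$, then $\cot\ell_2>0.95$ and $T>0.63$. In this case the same
argument gives $\kappa\le1.126\,\xi$ and $\kappa\le0.36+0.62\,\zeta$. Thus
\begin{equation}\label{eq:low2}
\xi\ge0.479,\qquad\zeta\ge0.29\qquad\text{if }\psi\ge85\dg.
\end{equation}

\smallskip
\emph{Step 5. The second contact point.}

The vectors $y^+-x$ and $x+t-y^-$ have length at most one, and their sum is
$t+2\xi e_1$. Put $w=t/2-(0,\eta,\zeta)$. The parallelogram law gives
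\[
|x+w|^2\le1-|t/2+\xi e_1|^2=\tfrac34-\xi^2-\xi\sin\psi.
\]
Since $|x+p|\le R\le\sqrt{3/2}\,\xi$, it follows that
\begin{equation}\label{eq:upper}
|p-w|\le\sqrt{3/2}\,\xi+\sqrt{\tfrac34-\xi^2-\xi\sin\psi}.
\end{equation}
In our range of parameters the last square root is less than $0.37$, so the
right-hand side is decreasing in $\xi$.

The coordinates of $w$ in the orthonormal basis $u_1,\ e_2,\ (0.8,0,0.6)$ are
\begin{align*}
w_1&=0.3\sin\psi+0.4\cos b\cos\psi+0.8\,\zeta,\\
w_2&=0.26\cos\psi-\eta,\\
w_3&=0.4\sin\psi-0.3\cos b\cos\psi-0.6\,\zeta.
\end{align*}
As $p$ is a unit vector orthogonal to $u_1$, we have
\begin{equation}\label{eq:lower}
|p-w|\ge\Bigl(w_1^2+\bigl(1-(w_2^2+w_3^2)^{1/2}\bigr)^2\Bigr)^{1/2}.
\end{equation}
On $[59\dg,101\dg]$, the functions $w_1$ and $w_2$ decrease in $\psi$, and
$w_3$ increases. We evaluate them at the endpoints of four subintervals, using
\eqref{eq:low1}, \eqref{eq:low2}, $|\eta|\le0.133$ and $\zeta\le0.382$. The
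last two columns below give the resulting bounds for $|p-w|$.
\[
\begin{array}{c|ccc|cc}
\psi & w_1\ge & |w_2|\le & |w_3|\le &
\text{by \eqref{eq:lower}} & \text{by \eqref{eq:upper}}\\ \hline
{[59\dg,65\dg]}  & 0.624 & 0.267 & 0.099 & \ge0.949 & \le0.938\\
{[65\dg,75\dg]}  & 0.586 & 0.243 & 0.165 & \ge0.917 & \le0.905\\
{[75\dg,85\dg]}  & 0.536 & 0.201 & 0.221 & \ge0.882 & \le0.861\\
{[85\dg,101\dg]} & 0.461 & 0.183 & 0.268 & \ge0.817 & \le0.812
\end{array}
\]
Each row is a contradiction.
\end{proof}

\section{Two Positions That Cannot Both Be Blocked}\label{sec:exclude}

The statement of this section requires no assumption on the contact points.

\begin{prop}\label{prop:exclude}
The bodies $K$ and $\Phi_{-22\dg}(K)$ are not both blocked at $\Gamma_+$, and
they are not both blocked at $\Gamma_-$.
\end{prop}

\begin{proof}
The reflection in $e_2^\perp$ fixes $u_1$ and $u_2$, interchanges $\Gamma_+$
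and $\Gamma_-$, and conjugates $\Phi_\theta$ to $\Phi_{-\theta}$. So, it is
enough to consider $\Gamma_+$.

In this proof we measure longitudes from $\Gamma_+$; that is, the point of
latitude $\psi$ and longitude $\varphi$ is $Q(\psi,\varphi)=P(\psi,\varphi+b)$.
Then $e_2$ has longitude $A=90\dg-b=58.667\ldots\dg$, and $e_3$ has longitude
$A+90\dg$. Put $A'=A+22\dg$, and let
\[
\tau_1=-0.8e_1-0.6e_3,\qquad\tau_2=0.8e_1-0.6e_3.
\]
The plane $u_i^\perp$ is spanned by $e_2$ and $\tau_i$.

Assume that both bodies are blocked at $\Gamma_+$. Then there are
$x,x'\in\bd K$ such that $G(x)$ contains points
\[
t=Q(\psi,0\dg),\qquad p_i=\cos s_i\,e_2+\sin s_i\,\tau_i\quad(i=1,2),
\]
and $G(x')$ contains points
\[
t'=Q(\psi',22\dg),\qquad
p_i'=\Phi_{22\dg}(\cos s_i'\,e_2+\sin s_i'\,\tau_i)\quad(i=1,2).
\]
Here $|\psi|,|\psi'|\le23.6\dg$ and $s_i,s_i'\in(-180\dg,180\dg]$.

\smallskip
\emph{Step 1. We have}
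\begin{equation}\label{eq:s}
s_1,s_2\ge-2.4\dg,\qquad s_1+s_2\le2\arcsin\tfrac58<77.4\dg,
\end{equation}
\emph{and the same holds for $s_1',s_2'$.}

By Lemma~\ref{lem:basic}~(iii),
\begin{equation}\label{eq:tp}
\tfrac12\le t\cdot p_i=\cos\psi\cos A\cos s_i+
\bigl(0.6\cos\psi\sin A+(-1)^i\,0.8\sin\psi\bigr)\sin s_i.
\end{equation}
The coefficient of $\cos s_i$ lies in $[0.47,0.52]$, and that of $\sin s_i$
lies in $(0,0.8)$. Hence $-16\dg<s_i<120\dg$. Moreover, $t\cdot u_3=0$, so
\[
\sin60\dg\ge p_i\cdot u_3=\cos b\cos s_i-0.312\sin s_i.
\]
The right-hand side is decreasing on $[-16\dg,0\dg]$ and exceeds $\sin60\dg$ at
$-2.4\dg$. Thus $s_i\ge-2.4\dg$. Finally,
\[
\tfrac12\le p_1\cdot p_2=0.36\cos(s_1-s_2)+0.64\cos(s_1+s_2)
\le1-1.28\sin^2\frac{s_1+s_2}2.
\]
Since $(s_1+s_2)/2<120\dg$, this gives \eqref{eq:s}. The primed configuration
is a rotated configuration of the same kind.

\smallskip
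\emph{Step 2. The points $x$ and $x'$ are distinct.}

Suppose that $x=x'$. Then $t\cdot p_i'\ge\frac12$, which is \eqref{eq:tp} with
$A'$ and $s_i'$ in place of $A$ and $s_i$. As $\cos A'+\sin2.4\dg<\frac12$,
both $s_i'$ are positive. Divide the $i$th inequality by $\cos\psi\sin s_i'$
and add the two. The terms containing $\tan\psi$ cancel, and we get
\[
g(s_1')+g(s_2')\le1.2\sin A'<1.185,\qquad\text{where }
g(s)=\frac{\frac12-\cos A'\cos s}{\sin s}.
\]
The function $g$ is a positive combination of $\cot(s/2)$ and $\tan(s/2)$, so
it is convex on $(0\dg,180\dg)$. It is decreasing on $(0\dg,60\dg)$. By Step~1,
the left-hand side is at least $2g(\arcsin\frac58)>1.194$, a contradiction.

\smallskip
Thus $D=x-x'\ne o$. By Lemma~\ref{lem:basic}~(ii), the inner product with $D$
is negative on $G(x)$ and positive on $G(x')$. The reflection in $e_1^\perp$
preserves our assumptions, with the indices $1$ and $2$ interchanged. So, we
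may assume that $D\cdot e_1\ge0$. We call the tangent of the latitude of a
point its \emph{height}. The heights of $t$ and $t'$ lie in $[-0.437,0.437]$.

\smallskip
\emph{Step 3. There is a point $q\in\Sp$ with $D\cdot q\le-\frac12|D|^2$, whose
longitude $\varphi_q$ lies in $[58.6\dg,60.2\dg]$ and whose height lies in
$[-0.034,0.034]$.}

If $s_i\le0$ for some $i$, then $q=p_i$ has these properties by \eqref{eq:s}.
Otherwise, we show that $q=e_2$ has them. Write
\[
\frac{t'}{\cos\psi'}=\cos(A-22\dg)\,e_2+\mu_1\tau_1+\mu_2\tau_2.
\]
Then $\mu_1+\mu_2=\sin(A-22\dg)/0.6>0.995$ and
$|\mu_1-\mu_2|=|\tan\psi'|/0.8<0.547$. Hence $\mu_1,\mu_2>0$ and
$2\sqrt{\mu_1\mu_2}>0.83>\cos(A-22\dg)$. Since $s_1+s_2<90\dg$, we have
$\cot s_1\cot s_2>1$. By the inequality of arithmetic and geometric means,
\[
\lambda=\mu_1\cot s_1+\mu_2\cot s_2-\cos(A-22\dg)>0.
\]
Now,
\[
\lambda e_2=\frac{\mu_1}{\sin s_1}\,p_1+\frac{\mu_2}{\sin s_2}\,p_2
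+\frac1{\cos\psi'}\,(-t').
\]
The three coefficients on the right are positive, and their sum is at least
$\lambda$ by the triangle inequality. Each of $p_1,p_2,-t'$ has inner product
at most $-\frac12|D|^2$ with $D$. Hence the same is true of $e_2$.

\smallskip
\emph{Step 4. The longitude $\varphi$ of $p_1'$ is greater than $71\dg$.}

We have $\varphi=A'-\arctan(0.6\tan s_1')$. So, $7\dg<\varphi<82.2\dg$ by
Step~1. The height of $p_1'$ is $-\frac43\sin(A'-\varphi)$.

Let two points have longitudes $\varphi_1<\varphi_2<\varphi_1+180\dg$ and
heights $h_1,h_2$. At longitude $\omega\in[\varphi_1,\varphi_2]$, the shorter
great-circular arc joining them has height
\begin{equation}\label{eq:height}
\frac{h_1\sin(\varphi_2-\omega)+h_2\sin(\omega-\varphi_1)}
{\sin(\varphi_2-\varphi_1)}.
\end{equation}
Recall that $D\cdot e_1\ge0$. So, if the inner product with $D$ is negative at
both endpoints, then it is negative on and below the arc. If it is positive at
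both endpoints, then it is positive on and above the arc.

Suppose that $\varphi\le\varphi_q$. Then $p_1'$ has height less than $-0.46$.
By \eqref{eq:height}, the arc $tq$ has height greater than $-0.44$ at longitude
$\varphi$. Thus $D\cdot p_1'<0$, a contradiction.

Suppose that $\varphi_q<\varphi\le71\dg$. For the arc $t'p_1'$ and
$\omega=\varphi_q$, the numerator of \eqref{eq:height} is at most
\[
0.437\sin12.4\dg-\tfrac43\sin9.66\dg\sin36.6\dg<-0.039.
\]
So, $q$ lies above this arc. Thus $D\cdot q>0$, again a contradiction.

\smallskip
\emph{Step 5. Two estimates for $D$.}

Let $f=Q(0\dg,125\dg)$, so that
$Q(\chi,\omega)\cdot f=\cos\chi\sin(\omega-35\dg)$. By Step~4, the height of
$p_1'$ has absolute value at most $0.224$, and so the cosine of its latitude is
at least $0.975$. Also, $\cos\psi,\cos\psi'\ge0.916$. By
Lemma~\ref{lem:basic}~(iii),
\begin{equation}\label{eq:Df}
D\cdot f\ge(p_1'-t)\cdot f-1\ge0.975\sin36\dg+0.916\sin35\dg-1>0.098.
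\end{equation}

Next, let $E=t'-q$. By Step~3 and Lemma~\ref{lem:basic}~(ii), we have
$D\cdot E\ge|D|^2$; that is, $|D-E/2|\le|E|/2$. Furthermore,
\[
E\cdot f\le-0.916\sin13\dg-0.999\sin23.6\dg<-0.6.
\]
The vectors $f$, $e_1$ and $Q(0\dg,35\dg)$ form an orthonormal basis. The
second coordinate of $E$ in this basis has absolute value at most $0.435$. The
third coordinates of $t'$ and $q$ lie in $[0.892,0.975]$ and $[0.903,0.917]$,
respectively. Hence
\[
D\cdot f\le\frac{|E|+E\cdot f}2\le\frac{|E|^2-(E\cdot f)^2}{4|E\cdot f|}
\le\frac{0.435^2+0.072^2}{2.4}<0.082.
\]
This contradicts \eqref{eq:Df}.
\end{proof}

\section{Illumination by Four Directions}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose coordinates as in Lemma~\ref{lem:pair}, and let $J=[-22\dg,22\dg]$.
Suppose that there is no $\theta\in J$ for which $\Phi_\theta(U)$ illuminates
$K$. Let $J_\pm$ be the set of those $\theta\in J$ for which
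$\Phi_{-\theta}(K)$ is blocked at $\Gamma_\pm$. These two sets are closed,
because $\{(x,n):x\in\bd K,\ n\in G(x)\}$ is compact. By
Proposition~\ref{prop:locate}, $J=J_+\cup J_-$. By
Proposition~\ref{prop:exclude}, neither $J_+$ nor $J_-$ contains two angles
that differ by $22\dg$.

For every $\theta\in J$, at least one of $\theta\pm22\dg$ lies in $J$. If
$\theta$ belonged to both $J_+$ and $J_-$, then that angle would belong to
neither. So, $J_+$ and $J_-$ are disjoint. As $J$ is connected, one of them is
all of $J$. But then it contains both $0\dg$ and $22\dg$, a contradiction.
\end{proof}

Corollary~\ref{cor:width} is the case $\B[X]=X$. Every set of diameter one lies
in a body of constant width one. So, as was pointed out in \cite{BK}, the
corollary gives another proof of the known fact that Borsuk's conjecture holds
in $\Re^3$.

A compactness argument makes the ratio of the homothets uniform, and extends the
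theorem slightly beyond diameter one.

\begin{cor}
There are absolute constants $\varepsilon>0$ and $\lambda\in(0,1)$ such that,
for every non-empty $X\subset\Re^3$ with $\diam X\le1+\varepsilon$, the body
$\B[X]$ is covered by four translates of $\lambda\B[X]$.
\end{cor}

\begin{proof}
Otherwise, for each $j\ge2$ there is a compact set $X_j$ containing $o$, with
$\diam X_j\le1+1/j$, such that $K_j=\B[X_j]$ is not covered by four translates
of $(1-1/j)K_j$. Passing to a subsequence, we may assume that $X_j$ converges
in the Hausdorff metric to a set $X$ of diameter at most one. Translate all the
sets so that $o$ is the circumcenter of $X$, and let $K=\B[X]$. The
circumradius of $X$ is less than one. Hence, for every $\delta\in(0,1)$, we
have $(1-\delta)K\subseteq K_j\subseteq(1+\delta)K$ for all large $j$. By
Theorem~\ref{thm:main}, $K$ is covered by four translates of $\mu K$ for some
$\mu<1$. So, $K_j$ is covered by four translates of
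$\mu\frac{1+\delta}{1-\delta}K_j$. For small $\delta$ and large $j$, this is a
contradiction.
\end{proof}

This argument gives no explicit value of $\varepsilon$ or $\lambda$.

\begin{prob}
Find the supremum of the numbers $d$ such that $I(\B[X])=4$ whenever
$X\subset\Re^3$, $\diam X\le d$, and $\B[X]$ is a convex body. Find the least
$\lambda$ such that every body $K$ of constant width in $\Re^3$ is covered by
four translates of $\lambda K$.
\end{prob}

\end{document}
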